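# A Weyl law for extensive eigenvalues in spin-spin correlations: the spectrum of mean-field Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the extensive eigenvalues of the correlation matrix $C_{ij}=\langle S_iS_j\rangle$ in mean-field Ising spin glasses. For every nontrivial Parisi measure with an atom at the top of its support, the number of limiting eigenvalues of $C/N$ above a small threshold is almost surely asymptotic to an explicit integral times a Mittag-Leffler variable. Throughout the glass phase of the Sherrington-Kirkpatrick model, with or without a field, the $k$th limiting eigenvalue is asymptotic to an explicit random multiple of $k^{-1/m}/\log k$, where $m$ is the Parisi breakpoint. The logarithm is absent for finite-step replica symmetry breaking, so the spectrum of a single sample distinguishes the two types of breaking.

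## I. Introduction

In Parisi's description [1] of the Sherrington-Kirkpatrick (SK) model [2], replica symmetry breaking (RSB) means that the Gibbs measure splits into a hierarchy of pure states. Sinova, Canright, Castillo and MacDonald [3] proposed detecting this through the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $C$, in analogy with Yang's criterion for long-range order [4]. Assuming clustering in pure states, they argued that more than one eigenvalue is of order $N$ exactly when there is RSB. They suggested that each pure state pair contributes one such eigenvalue. They left open whether the number of these eigenvalues saturates as $N$ grows.

Later numerical work applied the criterion in four dimensions [5,6], and Ref. [6] expressed the traces of powers of $C$ through replicas. Arguin and Chatterjee [7] proved that a stochastically stable overlap structure is either a single vector or infinite dimensional. Building on Panchenko's ultrametricity theorem [8], Aronow and Lopatto [9] recently identified the limiting overlaps of the unperturbed SK model with those of a Ruelle cascade [10]. Lopatto [11,12] determined the form of its Parisi measure. The existence of infinitely many extensive eigenvalues is a short step from these results, and we do not claim it as new. To our knowledge, the sizes of these eigenvalues as a function of their rank have not been determined.

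In this paper we find their sharp asymptotics, including the constant. Write $\Lambda_k$ for the limit in law of $\lambda_k/N$. Everywhere in the SK glass phase we prove that, almost surely,
$$
\Lambda_k\sim\frac m\rho\,\frac{[\Gamma(1+m)D]^{1/m}}{k^{1/m}\log k}\qquad(k\to\infty). \tag{1}
$$
Here $1-m$ is the mass of the top atom of the Parisi measure, $\rho$ is its density just below that atom, and $D$ is an explicit random variable. The symbol $\sim$ means that the ratio tends to one.

Equation (1) is a case of a general counting law, which needs no regularity of the Parisi measure. The law also makes the proposal of one eigenvalue per state precise. For counting purposes, each state contributes its weight times its overlap deficit to the nearest heavier state. Spectra of finite ultrametric matrices have been related to branch lengths before [13], but our method does not use that work.

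Section II identifies the limiting spectrum, Sec. III proves the counting law, and Sec. IV applies it to the SK model. Section V contains our conclusions. Two technical arguments are given in the appendices.

## II. Spin-spin correlators and the tree of pure states

Consider $N$ Ising spins with Gibbs weight $\exp(H_N(S)+h\sum_iS_i)$. Here $H_N$ is a mixed even $p$-spin Hamiltonian. It is centered Gaussian with covariance $N\xi(R)$, where $R$ is the overlap and
$$
\xi(q)=\sum_{p\ \mathrm{even}}c_p^2q^p\not\equiv0,\qquad \sum_p2^pc_p^2<\infty .
$$
The SK model has $\xi(q)=\beta^2q^2/2$. Let $\mu$ be the Parisi measure, and set
$$
q_*=\max\operatorname{supp}\mu,\qquad m=\mu([0,q_*)).
$$

The Ruelle cascade $G$ of $\mu$ is a random probability measure on the sphere of squared radius $q_*$ in a Hilbert space. Let $U_{ab}$ be the inner products of independent samples from $G$. Theorem 1.2 of Ref. [9] states that the disorder-averaged law of the replica overlaps $(R_{ab})_{a<b}$ converges weakly to that of $(U_{ab})$ if $h\ne0$. If $h=0$, it converges to that of $(\sigma_a\sigma_bU_{ab})$, with independent fair signs $\sigma_a$.

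Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the eigenvalues of the positive operator
$$
K=\int u\otimes u\;G(du),\qquad \operatorname{Tr}K=q_* .
$$

**Proposition 1.** As $N\to\infty$, $(\lambda_k/N)_{k\ge1}$ converges in law to $(\Lambda_k)_{k\ge1}$ in the product topology.

*Proof.* For $r\ge2$ we have, as in Ref. [6],
$$
\operatorname{Tr}(C/N)^r=\langle R_{12}R_{23}\cdots R_{r1}\rangle .
$$
The signs $\sigma_a$ cancel around a cycle. Using disjoint groups of replicas, we see that all joint moments of these traces converge to those of the $\operatorname{Tr}K^r$.

The set of nonincreasing nonnegative sequences with sum at most one is compact. On it the power sums of order $r\ge2$ separate points, and they are continuous because the $k$th entry is at most $1/k$. The Stone-Weierstrass theorem finishes the proof. ∎

### A. Single pure state pair

If $\mu$ is a point mass, then $\operatorname{Tr}K^2=q_*^2=(\operatorname{Tr}K)^2$. Hence $\Lambda_1=q_*$ and $\Lambda_2=0$.

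### B. Many pure state pairs

Suppose now that $0<m<1$. We use the Bolthausen-Sznitman coalescent $(\Pi_t)_{t\ge0}$, a coarsening process of partitions of $\mathbb N$ started from singletons. It has the following standard properties [14,15].

1. It is exchangeable. The blocks present at a fixed time, ordered by least element, subsequently merge as an independent copy of the process.
2. Restricted to $n$ blocks, mergers occur one at a time, at total rate $n-1$. A merger may involve many blocks.
3. Let $b_n(t)$ count the blocks of $\Pi_t$ meeting $\{1,\dots,n\}$, and put $\alpha=e^{-t}$. Given $b_1(t),\dots,b_n(t)$, the increment $b_{n+1}(t)-b_n(t)$ is one with probability $\alpha b_n(t)/n$ and zero otherwise. The block frequencies have the Poisson-Dirichlet law $\mathrm{PD}(\alpha,0)$.

The cascade overlaps can be realized as $U_{ab}=q_\mu(e^{-\tau_{ab}})$, where $\tau_{ab}$ is the merging time of $a$ and $b$ and $q_\mu$ is the quantile function of $\mu$ [14]. The blocks at time $\log(1/m)$ are the pure states, or the pure state pairs if $h=0$. Their ranked weights $w_1>w_2>\cdots$ have law $\mathrm{PD}(m,0)$. By property 1 the states then merge by an independent coalescent. From now on $\Pi_t$ and $\tau_{kl}$ refer to this coalescent on the state labels.

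We can write $w_k=\gamma_k^{-1/m}/\sum_l\gamma_l^{-1/m}$, where the $\gamma_k$ are the arrival times of a unit Poisson process. By the law of large numbers,
$$
n(\eta):=\#\{k:w_k>\eta\}\sim D\eta^{-m}\quad(\eta\to0),\qquad D=\Big(\sum_l\gamma_l^{-1/m}\Big)^{-m}. \tag{2}
$$
The positive variable $\Gamma(1-m)D$ has the Mittag-Leffler law of index $m$, with moments $r!/\Gamma(1+rm)$ [15].

For $0<\delta\le q_*$, define
$$
x(\delta)=\mu([0,q_*-\delta]),\qquad t(\delta)=\log\frac m{x(\delta)}\in[0,\infty].
$$
As $\delta\downarrow0$ we have $x(\delta)\uparrow m$ and $t(\delta)\downarrow0$. We take $\Pi_\infty$ to be the one-block partition.

Call the least label in a block its *leader*. It is the heaviest state of the block. In $L^2((0,q_*]\times\mathbb N)$ set
$$
u_k(\delta,i)=\mathbf 1\{i\text{ leads the block of }k\text{ in }\Pi_{t(\delta)}\}.
$$
The inner product $u_k\cdot u_l$ is the length of $\{\delta:\tau_{kl}\le t(\delta)\}$, which equals $q_\mu(me^{-\tau_{kl}})$. We may therefore take
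$$
K=\sum_kw_k\,u_k\otimes u_k .
$$

## III. Counting the extensive eigenvalues

Put $\mathcal N(\epsilon)=\#\{k:\Lambda_k>\epsilon\}$ and
$$
\Psi(\epsilon)=m\int_0^{q_*}\Big(\frac\delta\epsilon\Big)^{x(\delta)}\frac{d\delta}\delta . \tag{3}
$$
Let $\ell_1=q_*$, and let $\ell_k=q_*-\max_{l<k}u_k\cdot u_l$ for $k\ge2$.

**Theorem 2.** Let $\mu$ be any probability measure on $[0,1]$ with $0<m<1$. Almost surely, as $\epsilon\to0$,
$$
\mathcal N(\epsilon)\sim\#\{k:w_k\ell_k>\epsilon\}\sim D\,\Psi(\epsilon). \tag{4}
$$
The convergence $\mathcal N(\epsilon)/\Psi(\epsilon)\to D$ also holds in $L^1$.

We first record two properties of $\Psi$. Clearly $\Psi(\epsilon)=O(\epsilon^{-m})$. For small $\theta>0$, the range $x(\delta)\le m-\theta$ contributes $O(\epsilon^{-m+\theta})$ to (3). The range $x(\delta)>m-\theta/2$ contributes at least a constant times $\epsilon^{-m+\theta/2}$. Thus the integral concentrates where $x(\delta)$ is close to $m$, and
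$$
\Psi(\epsilon)=\epsilon^{-m+o(1)},\qquad \Psi(\epsilon/b)\sim b^m\Psi(\epsilon)\quad(b>0). \tag{5}
$$

For a block $B$, let $w(B)$ be its total weight and $v(B)$ the weight of its leader. Define
$$
L(t,\eta)=\#\{B\in\Pi_t:v(B)>\eta\},
$$
$$
F(t,\eta)=\sum_{B\in\Pi_t}\min\Big(1,\frac{w(B)}\eta\Big),\qquad
F_-(t,\eta)=\sum_{B\in\Pi_t}\min\Big(1,\frac{w(B)-v(B)}\eta\Big).
$$
Both $L$ and $F$ are nonincreasing in $t$, and $L\le F\le1/\eta$. The following lemma is proved in Appendix A.

**Lemma 3.** Write $x=me^{-t}$.

- (a) Almost surely, $\eta^xL(t,\eta)\to D$ as $(t,\eta)\to(0,0)$.
- (b) Almost surely, $\eta^xF_-(t,\eta)\to0$ as $(t,\eta)\to(0,0)$.
- (c) Almost surely, $A:=\sup\{\eta^xF(t,\eta):t\le1/4,\ \eta>0\}$ is finite.
- (d) There is a constant $c$ with $\|F(t,\eta)\|_{L^2}\le c\eta^{-x}$ for all $t$ and all $\eta\le1$.
- (e) Let $X_n$ be the total number of mergers in the coalescent on $n$ labels. For every $\theta\in(0,1]$ there is $\nu<1$ such that $\mathbb E(X_n-\theta n)_+\le3n^\nu$ for all $n$.

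Split $u_k=\phi_k+\chi_k$, where $\phi_k(\delta,i)=u_k(\delta,i)\mathbf 1\{i=k\}$. Set
$$
K^0=\sum_kw_k\,\phi_k\otimes\phi_k,\qquad V=\sum_kw_k\,\chi_k\otimes\chi_k .
$$
We first count the eigenvalues of $K^0$, and then show that the $\chi_k$ do not change the count to leading order.

### A. Spectrum of $K^0$

Apart from an endpoint, $k$ is a leader of $\Pi_{t(\delta)}$ exactly when $\delta<\ell_k$. The $\phi_k$ are thus orthogonal with squared norms $\ell_k$, and the eigenvalues of $K^0$ are $w_k\ell_k$. Let $\mathcal N_0$ be their counting function. Then
$$
J(\epsilon):=\int_\epsilon^\infty\mathcal N_0(y)\frac{dy}y=\sum_k\log_+\frac{w_k\ell_k}\epsilon=\int_0^{q_*}L\Big(t(\delta),\frac\epsilon\delta\Big)\frac{d\delta}\delta . \tag{6}
$$

Given $\theta>0$, use Lemma 3(a) to choose $s\le1/4$ and $\eta_0$ so that $|\eta^xL-D|\le\theta$ for $t\le s$ and $\eta\le\eta_0$. The range $\delta<\epsilon/\eta_0$ contributes at most $1/\eta_0$ to (6). The range $t(\delta)>s$ is bounded away from $\delta=0$. It contributes $O(\epsilon^{-me^{-s}})$, by monotonicity in $t$ and Lemma 3(c).

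By (5), both contributions are $o(\Psi)$, as are the contributions of these ranges to (3). Hence $J\sim D\Psi/m$.

For $b>1$,
$$
\mathcal N_0(b\epsilon)\log b\le J(\epsilon)-J(b\epsilon)\le\mathcal N_0(\epsilon)\log b ,
$$
and the middle term is asymptotic to $D(1-b^{-m})\Psi(\epsilon)/m$. Using (5) and letting $b\downarrow1$ gives
$$
\mathcal N_0(\epsilon)\sim D\Psi(\epsilon). \tag{7}
$$

### B. Effect of $V$

For a positive trace-class operator $T$, define
$$
\Phi_\epsilon(T)=\sum_k\min\Big(1,\frac{\lambda_k(T)}\epsilon\Big)
=\min_{\substack{T=T_1+T_2\\T_1,T_2\ge0}}\Big(\operatorname{rank}T_1+\frac{\operatorname{Tr}T_2}\epsilon\Big). \tag{8}
$$
To see the equality, note that a spectral splitting at $\epsilon$ attains the sum. For any other splitting, $\lambda_{k+r}(T)\le\lambda_k(T_2)$ with $r=\operatorname{rank}T_1$.

Thus $\Phi_\epsilon$ is subadditive, also for sums converging in trace norm, and it bounds the number of eigenvalues above $\epsilon$. We shall prove that, almost surely,
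$$
\Phi_\epsilon(V)=o(\Psi(\epsilon)). \tag{9}
$$

**Layers.** For $j\ge1$ put
$$
\delta_j=2^{-j}q_*,\qquad t_j=t(\delta_j),\qquad x_j=x(\delta_j),\qquad \eta_j=\epsilon/\delta_j .
$$
If $\eta_j\le1$, then $(\delta/\epsilon)^{x(\delta)}\ge\frac12\eta_j^{-x_j}$ on $(\delta_j/2,\delta_j]$. Consequently
$$
\sum_{j:\,\eta_j\le1}\eta_j^{-x_j}\le\frac3m\Psi(\epsilon). \tag{10}
$$

Let $\chi_k^j$ be the restriction of $\chi_k$ to $\delta\in(\delta_j,2\delta_j]$, so that $\|\chi_k^j\|^2\le\delta_j$. Let $V_j=\sum_kw_k\chi_k^j\otimes\chi_k^j$. The operator $V$ has the same nonzero spectrum as its Gram matrix $(\sqrt{w_kw_l}\,\chi_k\cdot\chi_l)$, and this matrix is the sum of the Gram matrices of the $V_j$. Hence
$$
\Phi_\epsilon(V)\le\sum_j\Phi_\epsilon(V_j).
$$

**One layer.** All nonleaders in a block of $\Pi_{t_j}$ have the same vector $\chi_k^j$. Their total contribution to $\Phi_\epsilon(V_j)$ is therefore at most $F_-(t_j,\eta_j)$. Treating each leader separately gives the crude bound
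$$
\Phi_\epsilon(V_j)\le2F(t_j,\eta_j). \tag{11}
$$

For a better bound, suppose $t_j<\infty$, and list the blocks $B_1,B_2,\dots$ of $\Pi_{t_j}$ in the order of their leaders. The vector $\chi_k$ vanishes until $k$ loses its leadership, and thereafter it follows the merged block. Leaders that lose their leadership in the same merger therefore have the same vector $\chi_k$. Also $\chi_1=0$.

It follows that the leaders of $B_1,\dots,B_n$ give at most $X_n^j$ distinct nonzero vectors, where $X_n^j$ counts the later mergers among these $n$ blocks. By property 1, $X_n^j$ has the law of $X_n$. Equation (8) gives
$$
\Phi_\epsilon(V_j)\le F_-(t_j,\eta_j)+X_n^j+\eta_j^{-1}\sum_{i>n}v(B_i). \tag{12}
$$

Fix an integer $M\ge1$ and take $n=n_j=\lceil M\eta_j^{-x_j}\rceil$. If $t_j\le1/4$, Lemma 3(c) gives
$$
i\le F(t_j,v(B_i))\le A\,v(B_i)^{-x_j}.
$$
So $v(B_i)\le(A/i)^{1/x_j}$, and the last term of (12) is at most
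$$
A'M^{1-1/m}\eta_j^{-x_j},\qquad A'=\frac{\max(1,A)^{2/m}}{1-m}.
$$

To control the merger counts, put
$$
Y(\epsilon)=\sum_{j:\,\eta_j\le1,\ t_j<\infty}\big(X_{n_j}^j-n_j/M^2\big)_+ .
$$
This sum has at most $\log_2(1/\epsilon)$ terms, and in each of them $n_j\le2M\eta_j^{-x_j}\le2M\epsilon^{-m}$. Lemma 3(e) gives $\mathbb EY(\epsilon)=O(\epsilon^{-m\nu}\log(1/\epsilon))$ for some $\nu=\nu(M)<1$. By Markov's inequality and the Borel-Cantelli lemma, almost surely
$$
Y(\epsilon)\le\epsilon^{-m(1+\nu)/2}=o(\Psi(\epsilon))
$$
for all sufficiently small $\epsilon$ of the form $2^{-i}$.

**Summing the layers.** By Lemma 3(b), choose $s\le1/4$ and $\eta_0\le1$ so that $F_-\le\eta^{-x}/M$ for $t\le s$ and $\eta\le\eta_0$. There are three kinds of layers.

- Those with $\eta_j>\eta_0$ contribute at most $\sum\delta_j/\epsilon\le2/\eta_0$ in total.
- Those with $t_j>s$ are finite in number. By (11), each contributes at most $2F(s,\eta_j)\le2A\epsilon^{-me^{-s}}$.
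- The remaining layers are controlled by (12) and (10).

Along $\epsilon=2^{-i}$ we obtain
$$
\limsup\frac{\Phi_\epsilon(V)}{\Psi(\epsilon)}\le\frac3m\Big(\frac3M+A'M^{1-1/m}\Big).
$$
Let $M\to\infty$. Monotonicity in $\epsilon$, together with (5), extends the conclusion to all $\epsilon$. This proves (9).

**Completion of the proof of Theorem 2.** Consider the three operators on $\ell^2$ whose $k$th columns are $\sqrt{w_k}u_k$, $\sqrt{w_k}\phi_k$ and $\sqrt{w_k}\chi_k$. The first is the sum of the other two, and their squared singular values are the eigenvalues of $K$, $K^0$ and $V$. Fan's inequality [16],
$$
s_{i+j+1}(T+T')\le s_{i+1}(T)+s_{j+1}(T'),
$$
therefore gives, for every $\theta>0$,
$$
\mathcal N((1+\theta)^2\epsilon)\le\mathcal N_0(\epsilon)+\Phi_{\theta^2\epsilon}(V).
$$
The same bound holds with $\mathcal N$ and $\mathcal N_0$ exchanged. Apply (5), (7) and (9), and let $\theta\downarrow0$. This proves (4).

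Finally, apply the layer decomposition to $K$ itself. In layer $j$ the vector $u_k$ depends only on the block of $k$ in $\Pi_{t_j}$, so $\mathcal N(\epsilon)\le\sum_jF(t_j,\eta_j)$. Lemma 3(d) and (10) give
$$
\|\mathcal N(\epsilon)\|_{L^2}\le\frac{3c}m\Psi(\epsilon)+2 .
$$
Hence $\mathcal N/\Psi$ is uniformly integrable as $\epsilon\to0$, and it converges in $L^1$. ∎

### C. Reading the type of RSB from the spectrum

Let $\kappa\ge0$ be the distance from $q_*$ to $\operatorname{supp}\mu\setminus\{q_*\}$.

**Corollary 4.** The following hold almost surely.

- (i) If $\mu$ is not a point mass, then every $\Lambda_k$ is positive and $\log\Lambda_k/\log k\to-1/m$. This includes the case $m=1$.
- (ii) If $0<m<1$, then $\Lambda_k/w_k\to\kappa$ and $k^{1/m}\Lambda_k\to\kappa D^{1/m}$.
- (iii) If $0<m<1$ and $\mu((q_*-\delta,q_*))\sim\rho\delta^p$ as $\delta\downarrow0$, with $\rho,p>0$, then
$$
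\Psi(\epsilon)\sim\frac{\Gamma(1+m/p)}{\epsilon^m[\rho\log(1/\epsilon)]^{m/p}},\qquad
\Lambda_k\sim\Big(\frac{\Gamma(1+m/p)D}k\Big)^{1/m}\Big(\frac m{\rho\log k}\Big)^{1/p}.
$$

*Proof.* Let $0<m<1$. Since $\mathcal N(\epsilon)\to\infty$, every $\Lambda_k$ is positive. For $b>1$ we have $\mathcal N(\Lambda_k)<k\le\mathcal N(\Lambda_k/b)$. Thus (4) and (5) give $D\Psi(\Lambda_k)\sim k$, which implies (i).

By dominated convergence,
$$
\epsilon^m\Psi(\epsilon)\to m\int_{\{x(\delta)=m\}}\delta^{m-1}d\delta=\kappa^m .
$$
Together with $kw_k^m\to D$, this gives (ii).

For (iii), write $\mathcal L=\log(1/\epsilon)$. The range $\delta<\sqrt\epsilon$ contributes only $O(\epsilon^{-m/2})$ to $\Psi$. The rest equals
$$
m\epsilon^{-m}\int_{\sqrt\epsilon}^{q_*}\delta^{m-1}e^{-(m-x(\delta))\log(\delta/\epsilon)}\,d\delta .
$$
Substitute $\delta=y\mathcal L^{-1/p}$. The exponential converges to $e^{-\rho y^p}$. It is bounded by $e^{-c'y^p/2}$, because $m-x(\delta)\ge c'\delta^p$ for some $c'>0$ and $\log(\delta/\epsilon)\ge\mathcal L/2$. Dominated convergence gives the formula for $\Psi$, and $D\Psi(\Lambda_k)\sim k$ gives that for $\Lambda_k$.

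It remains to treat $m=1$. Choose $q'<q_*$ with $m'=\mu([0,q'))>0$. The operator $K$ has the same nonzero spectrum as the kernel $u\cdot u'$ on $L^2(G)$. By ultrametricity, $(u\cdot u'-q')_+$ is an integral of indicator kernels of equivalence relations, so it is a positive operator.

The eigenvalues of $K$ therefore dominate those of the kernel $\min(u\cdot u',q')$. This is the overlap kernel of the cascade for the image of $\mu$ under $\min(\cdot,q')$, whose breakpoint is $m'<1$. Hence $\epsilon^{-m'+o(1)}\le\mathcal N(\epsilon)\le1/\epsilon$. Let $q'\uparrow q_*$. ∎

The limiting spectrum of one sample thus determines $q_*=\sum_k\Lambda_k$ and $m$. When $0<m<1$, it also decides whether $q_*$ is isolated in the support. Every finite-step solution has $\kappa>0$ and gives a pure power law. If the support accumulates at $q_*$, then $k^{1/m}\Lambda_k\to0$.

## IV. Results for the SK model

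By the glass phase we mean the parameters $(\beta,h)$, with $h\ge0$, for which $\mu$ is not a point mass. This is the region below the de Almeida-Thouless line [17], and at $h=0$ it is $\beta>1$. We use two published descriptions of $\mu$ in this phase.

- For $h=0$, $\mu$ consists of a density that is smooth on $[0,q_*]$ and an atom at $q_*<1$. Moreover $0<m<2-\sqrt2$ (Theorems 1.1 and 1.2 of Ref. [11]).
- For $h>0$, $\mu$ consists of a smooth, strictly positive density on a closed interval and an atom at each endpoint. Moreover $q_*<1$ and $0<m<5/8$ (Theorem 1.1 of Ref. [12]).

Let $\rho$ be the value of the density at $q_*$. The zero-field theorem asserts only that $\rho\ge0$, so we prove $\rho>0$ in Appendix B.

**Theorem 5.** At every point of the SK glass phase, $(\lambda_k/N)_k$ converges in law to a strictly positive sequence $(\Lambda_k)_k$ with sum $q_*$. This sequence satisfies (1) almost surely. In addition, with $[\cdot]_{\rm av}$ denoting the disorder average,
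$$
\lim_{\epsilon\to0}\ \lim_{N\to\infty}\ \big(\rho\,\epsilon\log\tfrac1\epsilon\big)^m\,\big[\#\{k:\lambda_k>\epsilon N\}\big]_{\rm av}=\frac1{\Gamma(1-m)}, \tag{13}
$$
where the inner limit may be read as either $\liminf$ or $\limsup$.

*Proof.* The first assertions follow from Proposition 1 and Corollary 4, with $p=1$.

The count in (13) is at most $1/\epsilon$. By Proposition 1, its average has $\liminf$ at least $\mathbb E\mathcal N(\epsilon)$, and $\limsup$ at most $\mathbb E\mathcal N(\epsilon/b)$ for every $b>1$. Now use the $L^1$ convergence in Theorem 2, Eq. (5), Corollary 4(iii), and
$$
\mathbb ED=\frac1{\Gamma(1+m)\Gamma(1-m)} .\qquad ∎
$$

The connected correlation matrix differs from $C$ by rank at most one, so (13) holds for it too. Dividing (1) by $w_k\sim(D/k)^{1/m}$ removes the sample dependence:
$$
\frac{\Lambda_k}{w_k}\sim\frac{m\,\Gamma(1+m)^{1/m}}{\rho\log k}.
$$

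At zero field the exponent $1/m$ exceeds $1+1/\sqrt2$ at every temperature in the glass phase. This fast decay is consistent with the dominance of a few eigenvalues seen in the simulations of Ref. [3].

## V. Conclusions

The criterion of Ref. [3] asks whether there is more than one extensive eigenvalue. For mean-field models we have replaced it by the counting law (4). The decay exponent measures the Parisi breakpoint, and the correction to the power law measures how the overlaps approach $q_*$. In the SK glass phase the correction is a factor $1/\log k$, with the amplitude given in (1).

Theorem 2 concerns cascades and does not depend on Refs. [9,11,12]. Those works enter only in the application to spin systems. All statements take $N\to\infty$ first, and we obtain no rate in $N$. When $\mu$ has no top atom we find only the exponent. We draw no conclusion about short-range models.

## Appendix A: Properties of the clusters

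Here we prove Lemma 3. The first step is a uniform short-time estimate for the block counts. It is close in spirit to the limit theorems of Möhle and of Schweinsberg [18]. Sharper results on the number of mergers are known [19], but (e) suffices for us.

**Block counts.** Write $\alpha=e^{-t}$. By property 3,
$$
a_n(t):=\mathbb Eb_n(t)=\frac{\Gamma(n+\alpha)}{\Gamma(n)\Gamma(1+\alpha)},\qquad
\mathbb E\,b_n(t)(b_n(t)+1)=\frac{2\Gamma(n+2\alpha)}{\Gamma(n)\Gamma(1+2\alpha)},
$$
and $b_n(t)/a_n(t)$ is a martingale in $n$. We use the standard bounds
$$
2^{\alpha-1}\le\frac{\Gamma(n+\alpha)}{n^\alpha\Gamma(n)}\le1 .
$$
They show that $a_n(t)/n^\alpha\to1$ as $t\to0$, uniformly in $n$. They also give $a_n(t)\le2n^\alpha$ and $\mathbb Eb_n(t)^2\le cn^{2\alpha}$, with $c$ an absolute constant.

Fix $s>0$ and let $Z=\sup_n|b_n(s)/a_n(s)-1|$. Doob's inequality gives
$$
\mathbb EZ^2\le4\Big(\frac{2\Gamma(1+e^{-s})^2}{\Gamma(1+2e^{-s})}-1\Big),
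$$
which tends to zero with $s$.

Let $\mathcal F_t$ be the history of the coalescent up to time $t$. For $t\le s$, property 1 gives $\mathbb E[b_n(s)\mid\mathcal F_t]=a_{b_n(t)}(s-t)$. Therefore, for all $n$ and all $t\le s$,
$$
\Big|\frac{a_{b_n(t)}(s-t)}{a_n(s)}-1\Big|\le Z^*:=\sup_{t'}\mathbb E[Z\mid\mathcal F_{t'}].
$$
Here $t'$ ranges over $s$ and the rationals in $[0,s]$, and other values of $t$ follow by right continuity. A second use of Doob's inequality gives $\|Z^*\|_{L^2}\le2\|Z\|_{L^2}$.

Up to a factor that tends to one uniformly as $s\to0$, the ratio on the left equals $(b_n(t)/n^{e^{-t}})^{e^{t-s}}$. Hence
$$
\omega(s):=\sup_{n\ge1,\ t\le s}\Big|\frac{b_n(t)}{n^{e^{-t}}}-1\Big|\longrightarrow0\qquad(s\downarrow0) \tag{A1}
$$
in probability, and almost surely by monotonicity. Moreover $\omega(1/4)$ is at most a constant times $(1+Z^*)^{e^{1/4}}$. Since $\frac32e^{1/4}<2$, it belongs to $L^{3/2}$.

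**Proof of (a).** We have $L(t,\eta)=b_{n(\eta)}(t)$. Apply (2) and (A1).

**Proof of (c).** Take independent unit exponential variables $e_k$, and relabel the states in increasing order of $e_k/w_k$. By exchangeability, the relabelled process is again a Bolthausen-Sznitman coalescent, independent of the weights and the $e_k$. Denote its quantities by primes.

Let $Z_\eta=\#\{k:e_k/w_k\le1/\eta\}$, and let $\mathbb E_e$ average over the $e_k$ only. Counting the blocks that contain one of these $Z_\eta$ states gives
$$
\tilde F(t,\eta):=\sum_{B\in\Pi_t}\big(1-e^{-w(B)/\eta}\big)=\mathbb E_e\,b'_{Z_\eta}(t). \tag{A2}
$$
By (2) and dominated convergence,
$$
z_\eta:=\mathbb E_eZ_\eta=\int_0^\infty e^{-y}n(y\eta)\,dy\sim\Gamma(1-m)D\eta^{-m}.
$$
Given the weights, $Z_\eta$ is a sum of independent indicators, so $\mathbb E_eZ_\eta^3\le(1+z_\eta)^3$. Hölder's inequality now gives
$$
\tilde F(t,\eta)\le(1+r(t))(1+z_\eta)^\alpha,\qquad r(t)=\big(\mathbb E_e\,\omega'(t)^{3/2}\big)^{2/3}. \tag{A3}
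$$
By Fubini's theorem and dominated convergence, almost surely $r(1/4)<\infty$ and $r(t)\to0$ as $t\to0$.

Since $F\le2\tilde F$, Eq. (A3) proves (c) for $\eta\le1$. For $\eta>1$ we have $F=1/\eta\le\eta^{-x}$.

**Proof of (b).** All limits here are as $(t,\eta)\to(0,0)$. Equation (A3) gives $\limsup\eta^x\tilde F\le\Gamma(1-m)D$. On the other hand, let
$$
\tilde F_0:=\sum_{B\in\Pi_t}\big(1-e^{-v(B)/\eta}\big)=\int_0^\infty e^{-y}L(t,y\eta)\,dy .
$$
Part (a) and Fatou's lemma give $\liminf\eta^x\tilde F_0\ge\Gamma(1-m)D$. Therefore
$$
0\le\tilde F-\tilde F_0=\sum_{B\in\Pi_t}e^{-v(B)/\eta}\big(1-e^{-(w(B)-v(B))/\eta}\big)=o(\eta^{-x}).
$$
For any $y>0$, separating the blocks with $v(B)>y\eta$ yields
$$
F_-\le L(t,y\eta)+2e^y(\tilde F-\tilde F_0).
$$
Thus $\limsup\eta^xF_-\le Dy^{-m}$. Let $y\to\infty$.

**Proof of (d).** The case $t=\infty$ is trivial. Otherwise, (A2) and Jensen's inequality give
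$$
\mathbb E\tilde F^2\le c\,\mathbb EZ_\eta^{2\alpha}\le c\,(\mathbb EZ_\eta^2)^\alpha .
$$
The variable $Z_\eta$ has the law of the number of distinct states in a sample of Poisson size $P$ with mean $1/\eta$. This is the law of $b_P(\log(1/m))$. So $\mathbb EZ_\eta^2\le c(\mathbb EP^2)^m\le2c\eta^{-2m}$ for $\eta\le1$, and (d) follows.

**Proof of (e).** By property 2, the number of mergers up to time $\theta$ is stochastically dominated by a Poisson variable of mean $\theta n$. At most $b_n(\theta)$ mergers occur afterwards. Hence
$$
\mathbb E(X_n-\theta n)_+\le\sqrt{\theta n}+2n^{e^{-\theta}}.
$$
Take $\nu=\max(1/2,e^{-\theta})$. ∎

## Appendix B: Positivity of $\rho$ at zero field

Let $\beta>1$, $h=0$ and $\zeta(s)=\mu([0,s])$. Let $f$ solve the Parisi equation
$$
\partial_sf+\tfrac{\beta^2}2(f_{xx}+\zeta f_x^2)=0,\qquad f(1,x)=\log\cosh x .
$$
Let $dY_s=\beta^2\zeta f_x\,ds+\beta\,dW_s$ with $Y_0=0$, and write $f_j=\partial_x^jf(s,Y_s)$. We use the following facts from Ref. [11].

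- The spatial derivatives of $f$ are bounded and jointly continuous.
- For $0<s<q_*$, we have $\zeta(s)=\mathbb Ef_3^2/(2\mathbb Ef_2^3)$.
- For $0<s<q_*$, the density of $Y_s$ times $e^{-\zeta(s)f(s,\cdot)}$ is even and log-concave. This follows from inequality (S4) there.

Itô's formula (Lemma 2.1 of Ref. [12]) gives
$$
\frac d{ds}\mathbb Ef_3^2=\beta^2\mathbb E(f_4^2-6\zeta f_2f_3^2),\qquad
\frac d{ds}\mathbb Ef_2^3=3\beta^2\mathbb E(f_2f_3^2-\zeta f_2^4).
$$
Hence, as in Ref. [12],
$$
\zeta'(s)=\beta^2\,\frac{\mathbb E(f_4^2-12\zeta f_2f_3^2+6\zeta^2f_2^4)}{2\mathbb Ef_2^3}.
$$

Let $s\uparrow q_*$, where $f$ equals $\log\cosh x$ plus a constant. Put $z=\tanh Y_{q_*}$ and $y=z^2$. Then
$$
f_2=1-y,\qquad f_3=-2z(1-y),\qquad f_4=(1-y)(6y-2).
$$
Let $\mathbb E'$ be the expectation reweighted by $(1-y)^2$ and normalized. The formula for $\zeta$ becomes $a:=\mathbb E'y=m/(2+m)$. Write $b=\mathbb E'y^2=(1+v)a^2$. Substitution shows that $\rho$ is a positive multiple of
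$$
\mathcal P=16-32m-56m^2+v\,m^2(36+48m+6m^2). \tag{B1}
$$

We need a lower bound on $v$. Let $g$ be odd and nonnegative on $[0,\infty)$, with $g$ and $g'$ bounded and continuous. The third fact and integration by parts give
$$
\mathbb E[g'(Y_s)+\zeta f_1g(Y_s)]\ge0 .
$$
Let $s\uparrow q_*$ and take $g=z(1-y)(y-c)^2$, for any real $c$. This gives
$$
5b-6ca+c^2\ge(2-m)\,\mathbb E'\frac{y(y-c)^2}{1-y}\ge(2-m)\frac{(b-ca)^2}{a-b},
$$
where the last step is the Cauchy-Schwarz inequality.

With $c=a(1+v+e)$ and $k=m(2-m)/(2-vm)$, this reads
$$
v(1+v)-2(2-v)e+(1-k)e^2\ge0\qquad\text{for all real }e.
$$
The discriminant condition is $5v-4\ge kv(1+v)$. Since $2-vm=(2+m)(a-b)/a>0$, it is equivalent to
$$
Q(v):=(10+2m+m^2)v-m(7-m)v^2-8\ge0 .
$$
The function $Q$ is strictly increasing on $[0,1]$, and
$$
Q(1)=(1-2m)(2-m),\qquad Q(2m)=(2m-1)(2m^3-12m^2-4m+8).
$$
It follows that $v\ge\min(1,2m)$.

If $m\le1/2$, then (B1) gives
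$$
\mathcal P\ge(2m-1)^2(24m^2+42m)+(88m^2-74m+16)>0,
$$
because the last quadratic has negative discriminant. If $1/2\le m<1$, then
$$
\mathcal P\ge16-32m-20m^2+51m^3=(m-0.6)^2(51m+41.2)+1.168-0.92m>0 .
$$
Thus $\rho>0$. ∎

## References

1. G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979); M. Mézard, G. Parisi, N. Sourlas, G. Toulouse and M. Virasoro, J. Physique **45**, 843 (1984).
2. D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).
3. J. Sinova, G. Canright, H. E. Castillo and A. H. MacDonald, arXiv:cond-mat/0010302; see also J. Sinova, G. Canright and A. H. MacDonald, arXiv:cond-mat/0007509.
4. C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).
5. K. Hukushima and Y. Iba, arXiv:cond-mat/0207123.
6. L. Correale, E. Marinari and V. Martín-Mayor, arXiv:cond-mat/0207460.
7. L.-P. Arguin and S. Chatterjee, arXiv:1011.1823.
8. D. Panchenko, Ann. of Math. **177**, 383 (2013).
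9. P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.
10. D. Ruelle, Commun. Math. Phys. **108**, 225 (1987).
11. P. Lopatto, *Full replica symmetry breaking in the Sherrington-Kirkpatrick model*, arXiv:2607.11756.
12. P. Lopatto, *Parisi measure of the Sherrington-Kirkpatrick model with external field*, arXiv:2610.00127.
13. E. D. Gorman and M. E. Lladser, arXiv:2208.09927.
14. E. Bolthausen and A.-S. Sznitman, Commun. Math. Phys. **197**, 247 (1998).
15. J. Pitman, Ann. Probab. **27**, 1870 (1999); *Combinatorial Stochastic Processes* (Springer, 2006).
16. K. Fan, Proc. Natl. Acad. Sci. USA **37**, 760 (1951).
17. F. L. Toninelli, Europhys. Lett. **60**, 764 (2002); P. Lopatto, arXiv:2604.11921.
18. M. Möhle, arXiv:1410.7354; J. Schweinsberg, arXiv:1112.2742.
19. M. Drmota, A. Iksanov, M. Möhle and U. Rösler, Random Struct. Algorithms **34**, 319 (2009).
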